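# Singular Magnetic Response and Curie Coefficient of Randomly Doped Spin Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic spin-1/2 ladders with a concentration $z$ of vacancies or spin-1 impurities are analyzed without a renormalization-group approximation. The results hold for every $0<z<1$, with or without bond randomness. Up to logarithms, we prove that the magnetization of the infinite ladder is at least of order $B^{1/3}$ for $T\le B$, and that its zero-field susceptibility is at least of order $T^{-1/2}$. The exponent $1/3$ is the Imry–Ma value. When interladder coupling is represented by a staggered molecular field of free orientation, however weak, we prove the Curie law with coefficient $z(1-z)/12$, uniformly in the system size. The Curie law for an isolated, connected ladder is not proved.

## I. Introduction

Impurities can completely change the low-energy behavior of a one-dimensional quantum magnet. The two-leg spin-1/2 ladder is a standard example. It is gapped when clean [1], but each Cu ion replaced by Zn (spin 0) or Ni (spin 1) releases a spin-1/2 moment.

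Sigrist and Furusaki [2] mapped these moments onto a chain with random ferromagnetic and antiferromagnetic bonds. For that chain the real-space renormalization group (RSRG) predicts ever larger effective spins [3], which led them to the Curie law $\chi=z/12T$. Gogolin *et al.* [4] obtained instead $\chi\sim1/(T\ln^2T)$.

Yusuf and Yang [5] applied the RSRG numerically to the microscopic ladder with random bonds. They found large moments and a Curie-like susceptibility for both kinds of dopant, with a coefficient approaching $z/12$ for vacancies. Later work refined the coefficient at zero temperature [6] and examined the random-sign chain by spin-wave theory and large-scale numerics [7,8]. These treatments of the infinite, connected system are approximate or numerical.

In this work we obtain rigorous results for the microscopic Hamiltonian. The main step shows that a periodic sample of linear size $L$ gives the average free energy per site with error $O(L^{-2}\ln^2L)$, uniformly in field, temperature and disorder. Exact information on the spin of a finite sample can then be carried over to the infinite system.

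This yields a lower bound on the magnetization with the exponent expected from the Imry–Ma argument [9], and a power-law divergence of the susceptibility. A related argument gives the exact Curie coefficient in a molecular field, which may vanish together with $T$. Unlike the RSRG, none of this needs bond randomness.

Section II defines the model and recalls what is known. Section III states and proves the results. Section IV discusses their scope.

## II. The Model and Review of Earlier Results

We consider the nearest-neighbor Hamiltonian

$$H=\sum_{\langle uv\rangle}J_{uv}\,\mathbf S_u\cdot\mathbf S_v-BS^z,\qquad \mathbf S=\sum_u\mathbf S_u ,\tag{1}$$

with $k_B=g\mu_B=1$ and $\beta=1/T$. The main case is the ladder ($d=1$). We also allow the square and cubic lattices ($d=2,3$), which include arrays of coupled ladders. The sublattice sign is $\epsilon_u=\pm1$, and periodic directions have even length.

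The spin sizes $s_u\in\{0,\tfrac12,1\}$ are independent and identically distributed, with variance $\sigma^2>0$. For Zn or Ni doping, $\sigma^2=z(1-z)/4$.

Given the spin sizes, the couplings are independent and lie in $[0,1]$. The distribution of $J_{uv}$ may depend on $s_u$, $s_v$ and the position of the bond. It must be invariant under unit translations along the legs, and under translations by two spacings in any other infinite direction. This covers nonrandom couplings, as well as the distribution of leg couplings used in Ref. [5],

$$P(J)=(1-\alpha)J^{-\alpha},\qquad 0<J<1,\quad 0\le\alpha<1 .\tag{2}$$

An overline denotes the disorder average. For a sample with $N$ sites, $F=-T\ln Z$. Let $f(B)$ be the limit of $\overline F/N$ for large open samples. The magnetization $M$ is either one-sided derivative $-\partial f/\partial B$, and $\chi=-f''(0)$. We take $T\le1$ and $|B|\le1$ throughout. The letters $c$ and $C$ denote positive numerical constants.

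By the Lieb–Mattis theorem [10], a connected finite sample has ground-state spin $|Q|$, where

$$Q=\sum_u\epsilon_us_u .\tag{3}$$

For a periodic sample $\overline{Q^2}=N\sigma^2$. Taking $T\to0$ *before* $N\to\infty$ therefore gives $T\chi\to\sigma^2/3$ [2,6]. Thermodynamics requires the opposite order of limits.

Vacancies break the ladder into finite segments, which give a Curie law on their own [2,6]. Spin-1 dopants leave the ladder connected, and that argument is lost. One can cut it by hand into pieces of length $L$, gaining Zeeman energy $\sigma B/\sqrt L$ per site at a cost $1/L$. This gives only $M\ge c\sigma^2B$, which is not singular. The Imry–Ma argument lowers the cost to $1/L^2$, but it presupposes an order parameter that can be bent smoothly. We obtain the lower cost without assuming order.

## III. Rigorous Results

We first state the three results.

**Theorem 1 (magnetization).** For $d=1,2,3$, all $0<B\le B_0(\sigma)$ and all $0\le T\le B$,

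$$M\ \ge\ c\,\sigma^{4/(4-d)}\left[\frac{B}{\ln^2(1/B)}\right]^{d/(4-d)} .\tag{4}$$

For the ladder this reads $M\ge c\,\sigma^{4/3}B^{1/3}\ln^{-2/3}(1/B)$.

Next, set $\xi=1/T$. If the leg couplings follow Eq. (2) with $\alpha>1/2$, set $\xi=T^{-2(1-\alpha)}$ instead.

**Theorem 2 (susceptibility).** For the ladder and $T\le T_0(\sigma)$,

$$\chi\ \ge\ \frac{c\,\sigma}{T\sqrt{\xi\ln(1/T)}} .\tag{5}$$

Up to the logarithm, $\chi$ always diverges at least as $T^{-1/2}$, and at least as $T^{-\max(1/2,\alpha)}$ for Eq. (2).

Doped ladder compounds order at low temperature because of interladder coupling. We model this by a staggered molecular field of magnitude $b$, whose direction $\mathbf n$ is free so that rotation invariance is kept:

$$Z_b(B)=\int d\mathbf n\ \mathrm{Tr}\exp\Big[-\beta\Big(H-b\,\mathbf n\cdot\sum_u\epsilon_u\mathbf S_u\Big)\Big].\tag{6}$$

Let $\chi_b=(T/N)\,\overline{\partial_B^2\ln Z_b}$ at $B=0$, for a periodic sample.

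**Theorem 3 (Curie coefficient).** If $T\le1/5$ and $2T\ln(1/T)\le b\le1$, then for every $N$ and $d=1,2,3$,

$$\Big|\,T\chi_b-\frac{\sigma^2}{3}\Big|\ \le\ C\,\frac Tb .\tag{7}$$

In particular $T\chi_b\to z(1-z)/12$ for both Zn and Ni, in either order of the limits $T\to0$ and $N\to\infty$.

### A. A correlation inequality

Write each spin 1 as two spins 1/2, projected on their triplet by $(1+W)/2$, where $W$ swaps them. Up to a constant, each exchange term is then $-J_{uv}\sum\Pi$. The sum runs over at most four pairs of spins 1/2, and $\Pi$ is the singlet projector of a pair.

In any finite sample, add to $H$ the staggered fields

$$-\sum_u\epsilon_u(b^x_uS^x_u+b^y_uS^y_u)=-\sum_u\epsilon_u(p_uS_u^++q_uS_u^-),\tag{8}$$

where $p_u=(b^x_u-ib^y_u)/2$ and $q_u=(b^x_u+ib^y_u)/2$. Define $\chi^a_{uv}=-\partial^2F/\partial b^a_u\partial b^a_v$.

**Lemma 1.** Let $B$ be real.

(a) $Z\ne0$ whenever all $p_u$ and $q_u$ have positive real part. This remains true if a factor $1+t\Pi$ with $t\ge0$ is inserted in the trace.

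(b) If all $b^x_u\ge0$ and all $b^y_u=0$, then

$$|\chi^x_{uv}|\le\chi^y_{uv}.\tag{9}$$

Part (a) is a Lee–Yang theorem of a known type [11]. Part (b) uses the link between zeros and correlation signs known from monomer–dimer systems and stable polynomials [12]. A summed version of Eq. (9) at $B=0$ appears in Ref. [13]. We include a proof in the form needed here.

*Proof.* Rotate one sublattice by $\pi$ about the $z$ axis. This removes $\epsilon_u$ from Eq. (8) and turns $\Pi$ into the projector on $(|01\rangle+|10\rangle)/\sqrt2$, where 1 means spin up.

By the Trotter formula, $Z$ is, up to a positive constant, a limit of traces $Z_m$ of products of the factors

$$e^{hS^z},\quad 1+pS^+,\quad 1+qS^-,\quad 1+t\Pi,\quad 1+tW,$$

with $h$ real and $t\ge0$. Give each occurrence of $p$ or $q$ its own variable. Then $Z_m$ has degree at most one in each variable, nonnegative coefficients, and a positive constant term.

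Associate with a factor $G$ the polynomial $\sum_{\mu,\nu}\langle\mu|G|\nu\rangle\prod_j\zeta_j^{\mu_j}\eta_j^{1-\nu_j}$. The five factors give

$$\begin{gathered}e^{h/2}\zeta+e^{-h/2}\eta,\qquad \zeta\eta\,(\zeta^{-1}+\eta^{-1}+p),\qquad \zeta+\eta+q,\\ (\zeta_1+\eta_1)(\zeta_2+\eta_2)+\tfrac t2(\zeta_1+\zeta_2)(\eta_1+\eta_2),\\ (\zeta_1+\eta_1)(\zeta_2+\eta_2)+t(\zeta_1+\eta_2)(\zeta_2+\eta_1).\end{gathered}\tag{10}$$

Call a polynomial *stable* if it is nonzero whenever all its variables have positive real part. The first three are clearly stable.

Each of the last two is a real quadratic form $\Phi$, equal to a multiple of $(\zeta_1+\zeta_2+\eta_1+\eta_2)^2$ minus a sum of squares. It therefore has only one positive eigenvalue. Let $\mathbf x$ have positive entries, so that $\Phi(\mathbf x)>0$. If $\mathrm{Im}\,\Phi(\mathbf x+i\mathbf y)=0$, then $\mathbf y$ is $\Phi$-orthogonal to $\mathbf x$, which forces $\Phi(\mathbf y)\le0$. The real part $\Phi(\mathbf x)-\Phi(\mathbf y)$ is then positive. So these two are also stable.

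The trace is obtained from the product of all these polynomials by repeating the contraction

$$a_0+a_1\zeta+a_2\eta+a_3\zeta\eta\ \longmapsto\ a_1+a_2 ,$$

where the $a_j$ depend on the remaining variables. Put $\Sigma_\pm=a_0+a_3\pm(a_1+a_2)$ and $\zeta=\eta=(1+\omega)/(1-\omega)$. Stability implies that $\Sigma_++2(a_3-a_0)\omega+\Sigma_-\omega^2$ has no zero in $|\omega|<1$. Hence $\Sigma_+\neq0$ and $|\Sigma_-|\le|\Sigma_+|$, so $\Sigma_+-r\Sigma_-$ is stable for $0\le r<1$.

By Hurwitz's theorem, the limit $2(a_1+a_2)$ as $r\to1$ is stable or identically zero. The latter is excluded because $Z_m\not\equiv0$. Thus $Z_m$ is stable, and Hurwitz's theorem gives (a) as $m\to\infty$. An extra factor $1+t\Pi$ changes nothing in this argument.

For (b), conservation of $S^z$ makes $Z_m$ invariant under $p\to ip$, $q\to-iq$. Let $y_j$ denote the variables $p$ and $-q$. Then $Z_m\ne0$ when all $\mathrm{Im}\,y_j>0$. In that region $\partial_j\ln Z_m$ is either zero or $1/(y_j-y_j^0)$, where the root $y_j^0$ has $\mathrm{Im}\,y_j^0\le0$. So $\mathrm{Im}\,\partial_j\ln Z_m\le0$.

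Expanding this inequality about a real point with $p,q\ge0$ gives $\partial_j\partial_k\ln Z_m\le0$ for all $j,k$. Sum over occurrences and let $m\to\infty$. We obtain

$$\Gamma_1=(\partial_{p_u}\partial_{q_v}+\partial_{q_u}\partial_{p_v})\ln Z\ge0,\qquad \Gamma_2=-(\partial_{p_u}\partial_{p_v}+\partial_{q_u}\partial_{q_v})\ln Z\ge0 .$$

Since $\chi^x_{uv}=T(\Gamma_1-\Gamma_2)/4$ and $\chi^y_{uv}=T(\Gamma_1+\Gamma_2)/4$, Eq. (9) follows. ∎

### B. The interaction between two cuts

Divide a finite sample into layers of $n$ sites along one direction. For the ladder the layers are the rungs. A *cut* removes all bonds between two consecutive layers.

Take two cuts with $L\ge4$ layers between them, on both sides if the direction is periodic. Their interaction is

$$\Delta F=F_{\rm neither}-F_{\rm first}-F_{\rm second}+F_{\rm both},$$

where the subscript says which cuts are made.

**Lemma 2.** The first bound below holds for every sample, and the second for the ladder:

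$$|\Delta F|\le Cn\,\frac{\ln^2L}{L},\qquad \overline{|\Delta F|}\le Ce^{-cL/\xi}.\tag{11}$$

*Proof.* Let $U$ be the two layers adjoining the first cut, and $V$ the two adjoining the second. Apply staggered fields along $x$, of strength $b_1$ on $U$ and $b_2$ on $V$. We compare weak and strong values of these fields.

*Strong fields.* Let $b_1=\lambda\ge1$ and $u\in U$. In the Gibbs state, replace the state of spin $u$ by the fully polarized one. The energy in the field $b_1$ drops by $\lambda\langle s_u-\epsilon_uS_u^x\rangle$. The remaining energy rises by at most $C$, and the entropy falls by at most $\ln3$. The Gibbs variational principle gives $\langle s_u-\epsilon_uS_u^x\rangle\le C/\lambda$.

Each spin in $U$ is thus fully polarized with probability at least $1-C/\lambda$. For a bond of the first cut it follows that

$$\partial F/\partial J_{uv}=\langle\mathbf S_u\cdot\mathbf S_v\rangle=-s_us_v+O(\lambda^{-1/2}).$$

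The leading term does not depend on the second cut. Integrating over the couplings of the first cut gives $|\Delta F(\lambda,b_2)|\le Cn\lambda^{-1/2}$ for any $b_2$. The same bound holds for $\Delta F(b_1,\lambda)$.

*Weak fields.* Bounding the field terms by their norms gives $|\Delta F(1/\lambda,1/\lambda)-\Delta F(0,0)|\le Cn/\lambda$.

*Intermediate fields.* Rotate the fields on $U$ and $V$ about the $z$ axis. The free energy depends only on their relative angle $\phi$. Differentiating once in each angle shows that the stiffness $\rho=\partial_\phi^2F|_{\phi=0}$ equals $b_1b_2\sum_{u\in U,v\in V}\chi^y_{uv}$. Lemma 1 now gives

$$\Big|\frac{\partial^2F}{\partial b_1\partial b_2}\Big|=\Big|\sum_{u\in U,\,v\in V}\chi^x_{uv}\Big|\le\frac{\rho}{b_1b_2}.\tag{12}$$

Suppose $\rho\le\rho_*$ for all $b_1,b_2$ and all four choices of cuts. Integrate Eq. (12) over the square $[1/\lambda,\lambda]^2$ and use the estimates above at its corners:

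$$|\Delta F(0,0)|\le16\rho_*\ln^2\lambda+Cn\lambda^{-1/2}.\tag{13}$$

*First bound on the stiffness.* Let $g_u$ equal 0 on $U$ and 1 on $V$, vary linearly between them, and be constant elsewhere. The unitary $\exp(i\phi\sum g_uS^z_u)$ moves the rotation from the field to the bonds. With $\theta=\phi(g_u-g_v)$, each bond changes by

$$J_{uv}\big[(\cos\theta-1)(S^x_uS^x_v+S^y_uS^y_v)\pm\sin\theta\,(S^x_uS^y_v-S^y_uS^x_v)\big].$$

The Gibbs state at $\phi=0$ is a real matrix in the $S^z$ basis, so the second term has zero mean. The variational principle gives $\rho\le2\sum J_{uv}(g_u-g_v)^2\le4n/(L-1)$. Taking $\lambda=L^2$ in Eq. (13) proves the first bound.

*Second bound on the stiffness.* For the ladder we use complex rotations [14]. Let $J_i$ be the sum of the two leg couplings between rungs $i$ and $i+1$. For each of the one or two arcs joining $U$ to $V$, form $\frac18\sum_i\min(1,T/J_i)$ along the arc. Let $A$ be the smaller value.

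Choose $a_u$ constant on each rung, equal to 0 on $U$ and to $A$ on $V$. On the arcs let it have steps $|\delta_i|\le\frac18\min(1,T/J_i)$, with $\sum|\delta_i|=A$ on each arc. Elsewhere let it be constant.

The partition function $Z(\phi)$ is entire and $2\pi$-periodic. At $\phi=\varphi\pm iA$, conjugation by $\exp(\mp\sum a_uS_u^z)$ restores the real angle $\varphi$ on $V$. It also multiplies the Hermitian part of each transverse leg coupling by $\cosh\delta_i$. Using $|\mathrm{Tr}\,e^Y|\le\mathrm{Tr}\,e^{(Y+Y^\dagger)/2}$ [15], we find

$$|Z(\varphi\pm iA)|\le Z(\varphi)\exp\Big(2\beta\sum_iJ_i\delta_i^2\Big)\le Z(\varphi)\,e^{A/2}.\tag{14}$$

Shifting the contour shows that the Fourier coefficients obey $|\hat Z_k|\le\hat Z_0\,e^{-(|k|-1/2)A}$. For $A\ge4$ this gives $\rho\le Ce^{-A/2}$.

Equation (13) with $\lambda=e^A$ then yields $|\Delta F|\le Ce^{-A/4}$. For $A<4$ the same bound is trivial, because a cut changes $F$ by at most $C$.

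In all cases $A\ge T(L-1)/16$. For Eq. (2), the events $J_i\le T$ are independent and have probability at least $(T/2)^{2(1-\alpha)}$. With either definition of $\xi$, therefore, $\overline{e^{-A/4}}\le2e^{-cL/\xi}$. ∎

We now convert Lemma 2 into a finite-size estimate. For even $L$, let $f_L$ be $\overline F/N$ for a periodic sample of side $2L$. We claim that

$$|f_L-f|\le C\,\frac{\ln^2L}{L^2},\qquad\text{and, for the ladder,}\qquad|f_L-f|\le Ce^{-cL/\xi}.\tag{15}$$

Fix the cross-section. Let $E_\ell$ and $R_\ell$ be the average free energies for $\ell$ layers with open and periodic ends, and set $D=E_{2L}-E_L$. Apply Lemma 2 to a ring of $2L$ layers, and to an open sample with pieces of lengths $kL,L,L$. If $\varepsilon$ denotes the bound in Eq. (11), this gives

$$|R_{2L}-2D|\le\varepsilon,\qquad|E_{(k+2)L}-E_{(k+1)L}-D|\le\varepsilon .\tag{16}$$

Sum the second inequality over $k$ and use $|E_L-D|\le Cn$. The free energies per site of the ring and of the open sample of length $kL$ then differ by at most $C\varepsilon/(nL)+C/(kL)$. Apply this to each of the $d$ directions in turn and let $k\to\infty$. This proves Eq. (15).

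### C. Magnetization

The sublattice imbalance constrains a finite sample at every temperature.

**Lemma 3.** For every finite sample,

$$F(0)-F(B)\ge2|Q|\,T\ln\cosh(B/2T).\tag{17}$$

*Proof.* We use the loop expansion of Ref. [16]. Rotate one sublattice by $\pi$ about the $y$ axis. Then $\Pi$ becomes $\frac12\sum_{\mu,\nu}|\mu\mu\rangle\langle\nu\nu|$, and the total $S^z$ becomes $\sum\epsilon_uS^z_u$.

Expand the trace in the operators $\Pi$ and $W$. Each term has nonnegative weight and joins the world lines into closed loops $\gamma$, along which the spin value is constant. Let $w_\gamma$ be the sum of the signs $\epsilon$ of the spins 1/2 that lie on $\gamma$ at time zero. Summing over the two spin values of each loop gives

$$\frac{Z(B)}{Z(0)}=\Big\langle\prod_\gamma\cosh\frac{Bw_\gamma}{2T}\Big\rangle_{\rm loops},\qquad\sum_\gamma w_\gamma=2Q ,\tag{18}$$

where the average is over the zero-field loop weights. Since $\cosh(wt)\ge(\cosh t)^{|w|}$ for integer $w$, Eq. (17) follows. ∎

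*Proof of Theorem 1.* In a periodic sample, $Q=\sum\epsilon_u(s_u-\bar s)$. If $N\sigma^2\ge1$, then $\overline{Q^4}\le3N^2\sigma^4+N\sigma^2\le4N^2\sigma^4$. Hölder's inequality gives

$$\overline{|Q|}\ge(\overline{Q^2})^{3/2}\big/(\overline{Q^4})^{1/2}\ge\tfrac12\sigma\sqrt N .\tag{19}$$

For $T\le B$ we have $2T\ln\cosh(B/2T)\ge B/5$. Combine Eqs. (17) and (19) with Eq. (15) at the fields $0$ and $B$:

$$f(0)-f(B)\ge c\,\sigma BL^{-d/2}-CL^{-2}\ln^2L .\tag{20}$$

This extends to $T=0$ by continuity.

Take $L$ to be the smallest even integer above $K[\ln^2(1/B)/(\sigma B)]^{2/(4-d)}$, with $K$ a large constant. For small $B$ we have $N\sigma^2\ge1$ and $\ln L\le5\ln(1/B)$. The second term of Eq. (20) is then at most half the first. Concavity of $f$ gives $M\ge[f(0)-f(B)]/B\ge c\sigma L^{-d/2}$, which is Eq. (4). ∎

### D. Zero-field susceptibility

*Proof of Theorem 2.* We need to differentiate the second bound in Eq. (15). Let $L_k=2^kL$ with $L\ge\xi$, and let $r_k(B)=f_{L_{k+1}}(B)-f_{L_k}(B)$. Then $|r_k|\le Ce^{-cL_k/\xi}$. Since $|S^z|\le N$, also $|r_k'''|\le C(L_k/T)^2$.

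For $|B|\le1/2$ and $0<t\le1/2$, Taylor's formula gives

$$|r_k''(B)|\le4t^{-2}\sup|r_k|+t\sup|r_k'''| .$$

Choose $t=\frac12e^{-cL_k/3\xi}$ and sum over $k$. The series of second derivatives converges uniformly, so $f$ is twice differentiable. With $\chi_L=-f_L''(0)$,

$$|\chi-\chi_L|\le C(L/T)^2e^{-cL/3\xi}.\tag{21}$$

Take $L$ to be the smallest even integer above $K\xi\ln(1/T)$, with $K$ a large constant. Since $\xi\le1/T$, the right side of Eq. (21) is below 1 for small $T$.

The second-order term of Eq. (17), together with Eq. (19), gives

$$\chi_L\ge\frac{\overline{|Q|}}{2NT}\ge\frac{\sigma}{4T\sqrt N},\qquad N=4L .$$

This diverges as $T\to0$, so the error in Eq. (21) is negligible and Eq. (5) follows. ∎

### E. The Curie coefficient

*Proof of Theorem 3.* At $B=0$ the trace in Eq. (6) does not depend on $\mathbf n$. Averaging over $\mathbf n$ amounts to fixing $\mathbf n=\hat x$ and averaging over the direction of $B$. The two transverse directions are equivalent, so

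$$3NT\chi_b=\overline{\langle S^x\rangle^2}+T\sum_{u,v}\epsilon_u\epsilon_v\,\overline{(\chi^x_{uv}+2\chi^y_{uv})}.\tag{22}$$

Rotation invariance gives $\sum_{u,v}\chi^y_{uv}=\sum_u\epsilon_u\langle S_u^x\rangle/b\le N/b$. By Eq. (9), the last term of Eq. (22) is at most $3NT/b$ in magnitude.

It remains to control $X=\langle S^x\rangle-Q$. A staggered field is known to open a gap [17], but a small density of thermal excitations is not enough, because we need $X$ to be small compared with $\sqrt N$. We show instead that $X$ is insensitive to every single coupling:

$$|\partial X/\partial J_{uv}|\le C\beta e^{-\beta b}.\tag{23}$$

Insert $e^{hS^x}$ in the trace, with $h$ complex, and denote the resulting averages by $\langle\cdot\rangle_h$. The operator $S^x$ is conserved and its eigenvalues differ by integers, so these averages have period $2\pi i$.

The insertion corresponds to $p_u=q_u=(b+\epsilon_uTh)/2$. In the strip $|\mathrm{Re}\,h|<\beta b$, Lemma 1(a) therefore shows that $\langle\Pi\rangle_h$ is analytic, and that $1+t\langle\Pi\rangle_h\neq0$ for all $t\ge0$. Thus $\langle\Pi\rangle_h$ is never a negative real number.

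Unless it is constant, $\langle\Pi\rangle_h$ also omits zero, by the open mapping theorem. In either case $g(h)=\sqrt{\langle\Pi\rangle_h}$ is analytic and periodic in the strip, real for real $h$, and has $\mathrm{Re}\,g\ge0$.

Write $g=\sum_kg_ke^{kh}$, with real $g_k$. A Fourier coefficient of a nonnegative function is bounded by its mean. On the line $\mathrm{Re}\,h=r$ this gives $|g_ke^{kr}+g_{-k}e^{-kr}|\le2g_0$. Letting $r\to\pm\beta b$ and solving for $g_k$, we obtain

$$|g_k|\le\frac{g_0}{\sinh(|k|\beta b)},\qquad k\ne0 .\tag{24}$$

Since $\beta b\ge3$, it follows that $g_0\le2g(0)\le2$ and $|g'(0)|\le Ce^{-\beta b}$. Finally,

$$\frac{\partial X}{\partial J_{uv}}=\frac{\partial^2\ln Z}{\partial J_{uv}\,\partial h}\Big|_{h=0}=\beta\sum_\Pi\partial_h\langle\Pi\rangle_h\Big|_{h=0},$$

with at most four terms in the sum. This proves Eq. (23).

To change a spin size $s_u$, switch off the bonds at $u$, replace the isolated spin, and switch the bonds on again. An isolated spin contributes at most $Ce^{-\beta b}$ to $|X|$. Hence changing one coupling, or one spin together with its couplings, changes $X$ by at most $C\beta e^{-\beta b}\le CT$.

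Regard each $J_{uv}$ as a function of $s_u$, $s_v$ and an independent random variable. By the Efron–Stein inequality [18], a function of independent variables has variance at most the sum of the squares of its maximal one-variable changes. So $\mathrm{Var}\,X\le CNT^2$.

A unit translation along the legs, followed by a spin rotation through $\pi$ about $z$, sends $X\to-X$. Therefore $\overline X=0$, and

$$\big|\overline{\langle S^x\rangle^2}-N\sigma^2\big|\le2\big(\overline{Q^2}\;\overline{X^2}\big)^{1/2}+\overline{X^2}\le CNT .$$

Inserting this in Eq. (22) and using $b\le1$ gives Eq. (7). ∎

The molecular field is also generated self-consistently. In chain mean-field theory with interladder coupling $0<J'\le1$, the value of $b$ minimizes $f_s(b)+b^2/2J'$. Here $f_s$ is the free energy per site of one ladder in a staggered field.

In the loop expansion, a staggered field replaces the factors in Eq. (18) by $\cosh(b|\gamma|/2)$, where $|\gamma|$ is the total length of the loop in imaginary time. The signed count $w_\gamma$ is the same at all times, so $|\gamma|\ge\beta|w_\gamma|$. Hence $f_s(b)\le f(B=b)$.

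By Eq. (20), for any $J'$ there is $b_0>0$ such that $f_s(0)-f_s(b_0)\ge b_0^2/J'$ for all $T\le b_0$. Since $|f_s'|\le1$, every minimizer then lies in $[b_0^2/2J',\,J']$. Theorem 3 thus applies at low temperature for every $0<z<1$ and every such $J'$.

## IV. Summary and Discussion

We have proved that random doping makes the magnetic response of a Heisenberg ladder singular, at every concentration and for every bond distribution in the class of Sec. II. Theorems 1 and 2 matter for spin-1 dopants, since vacancies already produce isolated free spins. Theorem 3 covers both kinds of dopant. It gives the coefficient $z(1-z)/12$ at positive temperature with a controlled error, and reduces to the value of Refs. [2,5] for small $z$.

Theorems 1 and 2 also hold, with $\sigma=1/2$, for the spin-1/2 chain whose bonds are ferromagnetic or antiferromagnetic with equal probability. Write its couplings as $-J_u\epsilon_u\epsilon_{u+1}$ with independent random signs $\epsilon_u$. A ferromagnetic bond contributes factors $1+tW$, which the proofs of Lemmas 1 and 3 already allow.

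Up to logarithms, the proof of Theorem 1 selects the length $L\sim B^{-2/3}$. At this length the spin-wave frequency $L^{-3/2}$ of Ref. [7] equals $B$. We therefore expect the exponent $1/3$ to be exact where that spin-wave picture holds, but we have not proved a matching upper bound.

The results fall short of the Curie law for an isolated, connected ladder. There we reach only Eq. (5), which does not distinguish $1/T$ from $1/(T\ln^2T)$. Theorem 3 does make that distinction, but it needs a molecular field of at least $2T\ln(1/T)$ with one direction across the sample, and it takes $B\to0$ at fixed size. It thus describes the linear response of an ordered domain of arbitrary size. Removing the molecular field remains open.
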